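\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\newtheorem*{claim*}{Claim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GCat}{G\text{-}\mathbf{Cat}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\blank}{\textup{--}}
\newcommand{\hfp}{\textup{`h'fp}}
\newcommand{\Gwe}{G\textup{-w.e.}}
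\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Genuine vs.~na\"ive algebras]{Genuine vs.~na\"ive algebras in $G$-categories for arbitrary operads and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz showed that for a finite group $G$ and an $E_\infty$-operad, the functor $\Fun(EG,\blank)$ identifies the homotopy theories of na\"ive and genuine algebras in $G$-categories. We prove such a comparison for every discrete group and every operad, with no contractibility or freeness assumption, as well as for every topological group and every $\Sigma$-free operad. Without $\Sigma$-freeness, genuine algebras have to be defined through the Lawvere theory of the operad. We show that the operadic definition can fail, and for finite groups acting on topological categories we determine exactly when it works. We also lift Lenz's equivalence to a finer localization that remembers the map from fixed points to homotopy fixed points.
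\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The equivariant algebraic $K$-theory of Guillou and May \cite{GM} takes as input a \emph{genuine} permutative $G$-category, a structure providing transfers in addition to the usual sum. Examples, however, tend to arise as \emph{na\"ive} ones, that is, as ordinary permutative categories on which $G$ acts. The bridge between the two, going back to Shimakawa \cite{Shi}, is the functor $C\mapsto C^{EG}:=\Fun(EG,C)$, where $EG$ is the indiscrete category on $G$. As it preserves products, it turns any operad $\cO$ in $G$-categories into an operad $\cO^{EG}$, and $\cO$-algebras into $\cO^{EG}$-algebras.

Call a $G$-functor $f$ a \emph{$G$-weak equivalence} if it is a weak homotopy equivalence on the fixed points of every subgroup, and an \emph{`h'fp weak equivalence} if $f^{EG}$ is a $G$-weak equivalence. Lenz \cite[Theorem~7.4]{Lenz} proved that
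\begin{equation}\label{eq:GMS}\tag{$\dagger$}
(\blank)^{EG}\colon\Alg_{\cO}(\GCat)_{\hfp}\longrightarrow\Alg_{\cO^{EG}}(\GCat)_{\Gwe}
\end{equation}
induces an equivalence of quasi-categories if $G$ is finite and $\cO$ is non-equivariantly an $E_\infty$-operad. He also extended this to categories internal to spaces \cite[Theorem~8.17]{Lenz}. His proof runs through parsummable categories and their comparison with simplicial sets, and it uses both hypotheses.

In this paper we remove them. A new phenomenon appears when the symmetric groups do not act freely: an operation in which a variable is repeated may have more homotopy fixed points than are visible in $\cO^{EG}$. We therefore apply $(\blank)^{EG}$ to the categories
\[
\cO\fr S=\coprod_{n\ge0}\cO(n)\times_{\Sigma_n}S^{\times n}
\]
of \emph{all} operations in a finite set $S$ of variables. The result is an algebraic theory acting on $C^{EG}$ for every $\cO$-algebra $C$, and we call its algebras \emph{genuine $\cO$-algebras}. With this definition the comparison is unconditional:

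\begin{introthm}[see Theorem~\ref{thm:main}]\label{A}
Let $G$ be any discrete group and $\cO$ any operad in $\GCat$. Then $(\blank)^{EG}$ induces an equivalence between the quasi-category of $\cO$-algebras (with respect to the `h'fp weak equivalences) and the quasi-category of genuine $\cO$-algebras (with respect to the $G$-weak equivalences).

If $\cO$ is $\Sigma$-free or an operad in posets, then genuine $\cO$-algebras are the same as $\cO^{EG}$-algebras, so that \eqref{eq:GMS} itself induces an equivalence.
\end{introthm}

The last sentence contains Lenz's theorem. It also covers strict monoidal, braided strict monoidal, and strictly commutative monoidal categories. Infinite subgroups are taken into account throughout.

One might hope that \eqref{eq:GMS} itself induces an equivalence for all operads. This is false, and we identify the obstruction:

\begin{introthm}[see Theorems~\ref{thm:criterion} and~\ref{thm:counter}]\label{B}
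Let $G$ be finite and let $\cO$ be any operad in $\GCat$. The analogue of \eqref{eq:GMS} for topological (or simplicial) $G$-categories induces an equivalence if and only if
\begin{equation}\label{eq:star}\tag{$*$}
\cO^{EG}\fr X\to\cO\fr X^{EG}\text{ is a $G$-weak equivalence for all finite $G$-sets $X$.}
\end{equation}
For ordinary $G$-categories, \eqref{eq:star} is necessary, and it is sufficient if all $\cO(n)$ are groupoids. For every $G\neq1$, condition \eqref{eq:star} fails for some operad in finite groupoids with trivial $G$-action.
\end{introthm}

We do not know whether \eqref{eq:star} suffices for ordinary categories when $\cO$ is arbitrary.

\subsection*{Finer equivalences and topological groups}
Kong, May, and Zou \cite{KMZ} point out that the map $\eta\colon C\to C^{EG}$ is always an `h'fp weak equivalence, so that Lenz's localization cannot see the homotopy limit problem for $C$. Our next result lifts his equivalence to a localization that does. It says that $\eta$ can be prescribed arbitrarily and functorially.

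\begin{introthm}[see Theorem~\ref{thm:fine}]\label{C}
Let $G$ be any discrete group. Localize na\"ive permutative $G$-categories only at the maps that are both $G$-weak equivalences and `h'fp weak equivalences. Then $C\mapsto(\eta\colon C\to C^{EG})$ induces an equivalence to the localization, at the $G$-weak equivalences in source and target, of the category of those maps $X\to Y$ from a na\"ive to a genuine permutative $G$-category that are non-equivariant weak equivalences.
\end{introthm}

Finally, in the $\Sigma$-free case the group need not be discrete. In particular, compact Lie groups are allowed:

\begin{introthm}[see Theorem~\ref{thm:top}]\label{D}
Let $G$ be any topological group and $\cO$ any $\Sigma$-free operad in topological $G$-categories. Then the analogue of \eqref{eq:GMS} for topological $G$-categories induces an equivalence of quasi-categories.
\end{introthm}

\subsection*{Related work}
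The closest earlier results are those of \cite{Lenz}. That paper also contains a $G$-global variant for infinite discrete $G$, in which only finite groups mapping to $G$ are tested. The idea of reducing the comparison to the existence of \emph{saturated} replacements is Lenz's \cite{Lenz,Lenz2}, and saturation was introduced by Schwede \cite{Sch}.

Non-equivariantly, Fiedorowicz, Stelzer, and Vogt \cite{FSV} compare algebras in categories and in spaces for all $\Sigma$-free operads. As they explain, freeness is needed for the nerve to commute with the relevant quotients, so a detour through spaces is not available for Theorem~\ref{A}. Our main tool is a relative version of Segal's unravelling of a category over the natural numbers \cite{Seg}.

\subsection*{Strategy and outline}
Section~\ref{sec:GMS} shows that it suffices to resolve every genuine algebra $D$ by a saturated one. In Section~\ref{sec:tel} we do so by stacking countably many copies of a free algebra and connecting different layers by the morphisms of $D$. The resulting telescope has the homotopy type of $D$, but all of its isomorphisms lie in the free algebra, where they are under control. This proves Theorem~\ref{A}. Sections~\ref{sec:criterion}, \ref{sec:fine}, and~\ref{sec:top} contain the proofs of Theorems~\ref{B}, \ref{C}, and~\ref{D}, respectively.

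\section{The Guillou--May--Shimakawa construction}\label{sec:GMS}
Until Section~\ref{sec:top}, $G$ denotes a discrete group. A functor between categories with weak equivalences is a \emph{homotopy equivalence} if it is homotopical and there is a homotopical functor in the other direction such that both composites are connected to the identities by zig-zags of natural weak equivalences. Such a functor induces an equivalence of quasi-localizations. Localizations are formed in a larger universe if necessary.

\subsection{A reminder on saturation}
We let $G$ act on $EG$ by left translation and on functor categories by conjugation. We write $\eta\colon C\to C^{EG}$ for the inclusion of the constant functors.

\begin{defi}
A $G$-functor $f$ is a \emph{$G$-equivalence} (resp.~\emph{$G$-weak equivalence}) if $f^H$ is an equivalence of categories (resp.~a weak homotopy equivalence) for every subgroup $H\subset G$. It is an \emph{`h'fp weak equivalence} if $f^{EG}$ is a $G$-weak equivalence. A $G$-category $C$ is \emph{saturated} if $\eta_C$ is a $G$-weak equivalence, and \emph{strongly saturated} if $\eta_C$ is a $G$-equivalence.
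\end{defi}

Since $EH\to EG$ is an $H$-equivariant equivalence, this agrees with the terminology of \cite[Section~7]{Lenz}. The following facts are standard, cf.~\cite{Mer}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The functor $\eta$ is an underlying equivalence of categories, and every $\eta^H$ is fully faithful.
\item If $f$ is an underlying equivalence, then $f^{EG}$ is a $G$-equivalence.
\item For every $C$, both $\eta_{C^{EG}}$ and $(\eta_C)^{EG}$ are equivalences in the $2$-category of $G$-categories. Thus $C^{EG}$ is strongly saturated and $\eta_C$ is an `h'fp weak equivalence.
\item A map between saturated $G$-categories is a $G$-weak equivalence if and only if it is an `h'fp weak equivalence. If a map is both, then its source is saturated if and only if its target is.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds as $EG\to*$ is an underlying equivalence and fixed points preserve full faithfulness.

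For (2), let $f\colon C\to D$. Full faithfulness on fixed points is clear. Let $\psi\colon EG\to D$ be $H$-equivariant. As $H$ acts freely on $G$, we can choose objects $\phi(g)$ and isomorphisms $f\phi(g)\cong\psi(g)$ equivariantly. By full faithfulness of $f$, these extend to an $H$-equivariant functor $\phi$ and an equivariant isomorphism $f\phi\cong\psi$.

The maps in (3) are induced by the two projections $EG\times EG\to EG$. The diagonal is quasi-inverse to either of them, since any two $G$-functors into an indiscrete category are equivariantly isomorphic. Finally, (4) follows from naturality of $\eta$ and $2$-out-of-$3$.
\end{proof}

\subsection{Operads and clones}
We use the following standard presentation of enriched Lawvere theories.

\begin{defi}
A \emph{clone} $\cT$ in $\GCat$ consists of a $G$-category $\cT[S]$ for every finite set $S$, a $G$-fixed object of $\cT[S]$ (a \emph{variable}) for every $s\in S$, and associative and unital substitution maps $\cT[S]\times\cT[S']^{\times S}\to\cT[S']$. A \emph{$\cT$-algebra} is a $G$-category $C$ with $G$-functors $\cT[S]\times C^{\times S}\to C$ that are compatible with substitution and under which the variables act as the projections.

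By a \emph{theory} we mean either an operad or a clone in $\GCat$.
\end{defi}

For a theory $\cS$ we write $\cS\fr A$ for the free algebra on a $G$-category $A$. For an operad $\cO$ and a clone $\cT$ it is given by
\[
\cO\fr A=\coprod_{n\ge0}\cO(n)\times_{\Sigma_n}A^{\times n}\qquad\text{and}\qquad\cT\fr A=\int^S\cT[S]\times A^{\times S},
\]
cf.~\cite{KL}. Thus $\cS\fr\blank$ is a $2$-functor that preserves filtered colimits and commutes with forgetting the $G$-action. If $X$ is a $G$-set, then $\cT\fr X$ is the filtered colimit of the $\cT[S]$ over the finite subsets $S\subset X$.

\begin{defi}
A clone $\cT$ is \emph{graded} if it comes with a map $\mu$ to the clone $S\mapsto\N^S$ of commutative monoids (discrete, with trivial action) such that for all $S'\subset S$ the map $\cT[S']\to\cT[S]$ is an isomorphism onto $\mu^{-1}(\N^{S'})$. We call $\mu(t)_s$ the \emph{multiplicity} of $s$ in $t$.
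\end{defi}

\begin{ex}\label{ex:clone}
An operad $\cO$ has an associated clone $\cO^\cl[S]=\cO\fr S$, graded by the projection to $\coprod_nS^{\times n}/\Sigma_n=\N^S$. As $\blank\times C^{\times S}$ preserves colimits, an $\cO$-action on $C$ descends to maps $\cO\fr S\times C^{\times S}\to C$. Conversely, $\cO(n)$ is the part of $\cO\fr{\{1,\dots,n\}}$ where all multiplicities are $1$. This identifies $\cO$-algebras with $\cO^\cl$-algebras.
\end{ex}

Since $(\blank)^{EG}$ preserves products, it takes a theory $\cS$ to a theory $\cS^{EG}$ of the same kind and $\cS$-algebras to $\cS^{EG}$-algebras. The maps $\eta$ form a map of theories $i\colon\cS\to\cS^{EG}$. As $EG$ is connected, $(\blank)^{EG}$ also preserves coproducts and leaves discrete categories unchanged. In particular, it preserves graded clones.

\begin{defi}
A \emph{genuine $\cO$-algebra} is an algebra over the clone $(\cO^\cl)^{EG}$.
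\end{defi}

For a theory $\cS$ and a $G$-set $X$, we write
\[
\kappa_X\colon\cS^{EG}\fr X\to\cS\fr X^{EG}
\]
for the $\cS^{EG}$-algebra map extending $X\to\cS\fr X\to\cS\fr X^{EG}$. For an operad $\cO$, the maps $\kappa_S$ for finite sets $S$ form a map of clones $(\cO^{EG})^\cl\to(\cO^\cl)^{EG}$.

\begin{lemma}\label{lem:kappa}
The map $\kappa_X$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $\cS$ is a graded clone;
\item $\cS$ is any clone and $G$ is finite;
\item $\cS$ is a $\Sigma$-free operad;
\item $\cS$ is an operad in posets.
\end{enumerate}
For an arbitrary operad, $\kappa_X$ is an underlying equivalence of categories.
\end{lemma}
\begin{proof}
In case (1), $\cS\fr X$ is the coproduct of the categories $\mu^{-1}(\nu)\subset\cS[\supp\nu]$ over all finitely supported $\nu\colon X\to\N$, and $(\blank)^{EG}$ preserves this decomposition. In case (2), $EG$ is a finite category, so $(\blank)^{EG}$ preserves filtered colimits.

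For (3) and (4), put $A=\cS(n)\times X^{\times n}$. We have to show that $A^{EG}/\Sigma_n\to(A/\Sigma_n)^{EG}$ is an isomorphism. If the action is free, a morphism of $A/\Sigma_n$ lifts uniquely to $A$ once its source is lifted. Hence a functor $EG\to A/\Sigma_n$, or a natural transformation of such functors, lifts uniquely once its value at $1\in G$ is lifted, and the claim follows.

If $A$ is a poset, then so is $\Ob(A)/\Sigma_n$ with the induced order, as $\Sigma_n$ is finite. Every non-identity morphism of $A/\Sigma_n$ is a composite of images of non-identity morphisms of $A$, so it is strictly increasing. Thus neither $A$ nor $A/\Sigma_n$ has non-trivial isomorphisms, and $(\blank)^{EG}$ changes neither of them.

For an arbitrary operad, $\cS(n)\to\cS(n)^{EG}$ is an equivalence in the $2$-category of $\Sigma_n$-categories. Therefore $\cS\fr X\to\cS^{EG}\fr X$ is an underlying equivalence. Its composite with $\kappa_X$ is $\eta$, so $\kappa_X$ is an underlying equivalence as well.
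\end{proof}

\subsection{Reduction to saturated resolutions}
Fix a theory $\cS$ and write $\cP=\cS^{EG}$. For a $\cP$-algebra $D$ there are two $\cP$-actions on $D^{EG}$: the pointwise one, and the one on $(i^*D)^{EG}$. We first connect them.

\begin{lemma}\label{lem:twist}
For every $\cP$-algebra $D$ there is a natural zig-zag of $\cP$-algebras
\[
D\xrightarrow{\ \eta\ }D^{EG}_{\mathrm{pointwise}}\xleftarrow{\ \mathrm{ev}_0\ }TD\xrightarrow{\ \mathrm{ev}_1\ }(i^*D)^{EG}
\]
in which $\mathrm{ev}_0$ and $\mathrm{ev}_1$ are equivalences in the $2$-category of $G$-categories. After restriction along $i$, the inclusions of constant functors make this a zig-zag of $\cS$-algebras under $i^*D$.
\end{lemma}
\begin{proof}
Let $I=E\{0,1\}$ with trivial action, and put $TD=\Fun(EG\times I,D)$. This is an algebra over $\Fun(EG\times I,\cP)=\Fun(EG\times I\times EG,\cS)$. We let $\cP$ act by precomposition with the $G$-functor
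\[
EG\times I\times EG\to EG,\qquad(g,0,g')\mapsto g',\quad(g,1,g')\mapsto g.
\]
Over $0\in I$ this is the action through $\eta\colon\cP\to\cP^{EG}$, and over $1\in I$ it is the action through $i^{EG}\colon\cP\to\cP^{EG}$. So both evaluations are algebra maps, and they are equivalences because $\{0\}\to I\gets\{1\}$ are. Finally, precomposition preserves constant functors, so $\cS$ acts pointwise on all terms.
\end{proof}

A \emph{saturated resolution} is an endofunctor $R$ of the category of $\cP$-algebras with values in saturated algebras, together with a natural $G$-weak equivalence $\pi\colon RD\to D$.

\begin{prop}\label{prop:reduction}
If a saturated resolution exists, then
\[
(\blank)^{EG}\colon\Alg_\cS(\GCat)_{\hfp}\to\Alg_{\cS^{EG}}(\GCat)_{\Gwe}
\]
is a homotopy equivalence with homotopy inverse $i^*R$.
\end{prop}
\begin{proof}
The functor $(\blank)^{EG}$ is homotopical by definition. By $2$-out-of-$3$, $R$ preserves $G$-weak equivalences, so $i^*R$ is homotopical by Lemma~\ref{lem:basic}(4). As $RD$ is saturated, Lemma~\ref{lem:twist} connects $(i^*RD)^{EG}$ to $RD$, and hence to $D$, by natural $G$-weak equivalences. For the other composite we use
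\[
i^*R(C^{EG})\xrightarrow{\ \pi\ }i^*(C^{EG})\xleftarrow{\ \eta\ }C,
\]
which consists of `h'fp weak equivalences by Lemma~\ref{lem:basic}(3) and (4).
\end{proof}

\begin{rk}\label{rk:internal}
Lemma~\ref{lem:basic}(3)--(4), Lemma~\ref{lem:twist}, and Proposition~\ref{prop:reduction} only use Cartesian closedness, $2$-out-of-$3$, and the fact that $2$-categorical equivalences are $G$-weak equivalences. Their proofs therefore apply verbatim to the simplicial and topological categories considered in Sections~\ref{sec:criterion} and~\ref{sec:top}.
\end{rk}

\section{Telescopes of algebras}\label{sec:tel}
We now construct saturated resolutions.

\begin{constr}
The \emph{telescope} $\Tel(\epsilon)$ of a functor $\epsilon\colon F\to D$ has objects $(a,m)\in\Ob(F)\times\N$ and morphisms
\[
\Hom\big((a,m),(b,n)\big)=\begin{cases}\Hom_F(a,b)&\text{if }m=n,\\ \Hom_D(\epsilon a,\epsilon b)&\text{if }m<n,\\ \varnothing&\text{if }m>n.\end{cases}
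\]
We call $m$ the \emph{degree} of $(a,m)$. Let $\pi\colon\Tel(\epsilon)\to D$ be given by $\epsilon$ on objects and on degree-preserving morphisms, and by the identity on all other morphisms. Two degree-preserving morphisms are composed in $F$. Any other composable pair is composed in $D$ after applying $\pi$. This makes $\Tel(\epsilon)$ into a category and $\pi$ into a functor, naturally in $\epsilon$.
\end{constr}

When $F=\Ob(D)$ is discrete, this is Segal's category $D_\N$ from \cite{Seg}.

\begin{lemma}\label{lem:tel-we}
If $\epsilon$ is surjective on objects, then $\pi$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
By Quillen's Theorem~A \cite{Qui}, it suffices to show that each slice $\pi/d$ is weakly contractible. Pick $a$ with $\epsilon a=d$, and let $K_n\subset\pi/d$ be the full subcategory of objects of degree less than $n$. For an object $((b,m),u\colon\epsilon b\to d)$ of $K_n$, we may read $u$ as a morphism $(b,m)\to(a,n)$. These morphisms form a natural transformation from the inclusion $K_n\hookrightarrow\pi/d$ to the constant functor at $((a,n),\id_d)$. Hence $\pi/d$ is non-empty and every finite subcomplex of its nerve includes null-homotopically.
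\end{proof}

\begin{lemma}\label{lem:tel-sat}
If $\epsilon\colon F\to D$ is a $G$-functor, then $\Tel(\epsilon)^H\cong\Tel(\epsilon^H)$ and $\Tel(\epsilon)^{EG}\cong\Tel(\epsilon^{EG})$. If $F$ is strongly saturated, then so is $\Tel(\epsilon)$.
\end{lemma}
\begin{proof}
The first isomorphism is clear. As isomorphisms preserve the degree, a functor $EG\to\Tel(\epsilon)$ is a pair of a functor $\phi\colon EG\to F$ and a degree $m$. A transformation $(\phi,m)\Rightarrow(\psi,n)$ is a transformation $\phi\Rightarrow\psi$ if $m=n$, and a transformation $\epsilon\phi\Rightarrow\epsilon\psi$ if $m<n$. This gives the second isomorphism.

In particular, every $H$-fixed object of $\Tel(\epsilon)^{EG}$ lies in a copy of $(F^{EG})^H$. If $F$ is strongly saturated, then $\eta^H_{\Tel(\epsilon)}$ is therefore essentially surjective. It is fully faithful by Lemma~\ref{lem:basic}(1).
\end{proof}

The key point is that telescopes inherit algebra structures if we \emph{add} degrees. This works because a sum of natural numbers strictly increases as soon as one summand does.

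\begin{prop}\label{prop:tel-alg}
Let $\epsilon\colon F\to D$ be a map of algebras over an operad or a graded clone. Then $\Tel(\epsilon)$ is naturally an algebra, and $\pi$ is an algebra map.
\end{prop}
\begin{proof}
By Example~\ref{ex:clone} it suffices to treat a graded clone $\cT$. An object $t\in\cT[S]$ with multiplicities $\mu_s$ acts by
\[
t\big((a_s,m_s)_{s\in S}\big)=\Big(t\big((a_s)_{s\in S}\big),\ \sum_{s\in S}\mu_sm_s\Big).
\]
Let $\tau\colon t\to t'$ be a morphism of $\cT[S]$. Then $t'$ has the same multiplicities as $t$, and $\tau$ comes from a unique morphism $\tau_0$ of $\cT[S']$, where $S'=\{s:\mu_s>0\}$. Given morphisms $f_s\colon(a_s,m_s)\to(b_s,n_s)$, we define $\tau((f_s)_s)$ as follows:
\begin{itemize}
\item If $m_s=n_s$ for all $s\in S'$, then source and target have the same degree, and we take the morphism $\tau_0((f_s)_{s\in S'})$ of $F$.
\item Otherwise $\sum\mu_sm_s<\sum\mu_sn_s$, and we take the morphism $\tau((\pi f_s)_{s\in S})$ of $D$.
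\end{itemize}
In both cases $\pi$ sends the result to $\tau((\pi f_s)_{s\in S})$.

The algebra axioms hold on objects because they hold in $F$ and $\mu$ is a map of clones. On morphisms, functoriality, equivariance, unitality, and compatibility with substitution are equations between parallel morphisms of $\Tel(\epsilon)$. If these raise the degree, they are determined by their images under $\pi$, so the equation follows from the one in $D$. If they preserve the degree, then so does every input of positive total multiplicity. The other inputs enter neither side, so the equation is an instance of the corresponding one in $F$.
\end{proof}

\begin{constr}\label{constr:R}
For an algebra $D$ over an operad or graded clone $\cU$, let $\epsilon\colon\cU\fr{\Ob D}\to D$ be the canonical algebra map, and set $R_\cU D=\Tel(\epsilon)$. Each $\epsilon^H$ is surjective on objects, as one already sees on the generators. By Lemmas~\ref{lem:tel-we} and~\ref{lem:tel-sat}, $\pi\colon R_\cU D\to D$ is thus a natural $G$-weak equivalence of $\cU$-algebras.
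\end{constr}

\begin{prop}\label{prop:resolution}
Let $\cS$ be an operad or a graded clone such that $\kappa_X$ is a $G$-equivalence for every $G$-set $X$. Then $R_{\cS^{EG}}$ is a saturated resolution.
\end{prop}
\begin{proof}
The target of $\kappa_X$ is strongly saturated, and $\kappa_X^{EG}$ is a $G$-equivalence by Lemma~\ref{lem:basic}(2). By naturality of $\eta$, the free algebra $\cS^{EG}\fr X$ is then strongly saturated. Now apply Lemma~\ref{lem:tel-sat}.
\end{proof}

We can now prove Theorem~\ref{A}, in a slightly more general form.

\begin{thm}\label{thm:main}
Let $G$ be any discrete group. For every graded clone $\cT$,
\[
(\blank)^{EG}\colon\Alg_\cT(\GCat)_{\hfp}\to\Alg_{\cT^{EG}}(\GCat)_{\Gwe}
\]
is a homotopy equivalence. In particular, for every operad $\cO$ it is a homotopy equivalence from $\cO$-algebras to genuine $\cO$-algebras. If $\cO$ is $\Sigma$-free or an operad in posets, then genuine $\cO$-algebras are the same as $\cO^{EG}$-algebras.
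\end{thm}
\begin{proof}
The first statement follows from Lemma~\ref{lem:kappa}(1) and Propositions~\ref{prop:resolution} and~\ref{prop:reduction}. The second one is the case $\cT=\cO^\cl$. Under the additional assumptions, $(\cO^{EG})^\cl\to(\cO^\cl)^{EG}$ is an isomorphism by Lemma~\ref{lem:kappa}(3) and (4).
\end{proof}

\begin{warn}
The grading cannot be dropped, as a variant of \cite[Remark~7.13]{Lenz} shows. Let $\cT=\cT^{EG}$ be the clone of abelian groups. Its algebras are groupoids, so their $G$-weak equivalences are $G$-equivalences. Strong saturation is therefore invariant under isomorphism in the homotopy category. However, if $G$ has a subgroup $H$ of prime order $p$, then $D=B(\Z/p)$ with trivial action is not strongly saturated: $D^H$ is connected, while $\pi_0(D^{EG})^H=\Hom(H,\Z/p)$.
\end{warn}

\section{Genuine algebras vs.~$\cO^{EG}$-algebras}\label{sec:criterion}
In this section $G$ is finite.

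\subsection{A criterion}
Let $\GCat_\SSet$ be the category of simplicial objects in $\GCat$. Here $(\blank)^{EG}$ is computed levelwise, and a map is a $G$-weak equivalence if the diagonals of the nerves of its fixed points are weak equivalences. In the category $\GCat_\Top$ of $G$-categories internal to spaces, the $G$-weak equivalences are created by $\Sing$. In both cases `h'fp weak equivalences and saturation are defined as before.

By \cite[Propositions~8.6 and~8.9]{Lenz}, the unit and counit of the adjunction $|\blank|\colon\GCat_\SSet\rightleftarrows\GCat_\Top:\!\Sing$ are weak equivalences of both kinds, and both functors preserve either kind of weak equivalence. As they preserve finite products, they lift to homotopy equivalences between the categories of algebras over any theory in $\GCat$. Moreover, $\Sing$ commutes with $(\blank)^{EG}$.

\begin{thm}\label{thm:criterion}
Let $\cS$ be a theory in $\GCat$, and let $\mathscr C$ be $\GCat_\SSet$ or $\GCat_\Top$. The following are equivalent:
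\begin{enumerate}
\item The map $\kappa_X$ is a $G$-weak equivalence for every finite $G$-set $X$.
\item The functor $(\blank)^{EG}\colon\Alg_\cS(\mathscr C)_{\hfp}\to\Alg_{\cS^{EG}}(\mathscr C)_{\Gwe}$ is a homotopy equivalence.
\item This functor induces an equivalence of homotopy categories.
\end{enumerate}
For $\mathscr C=\GCat$ we still have $(2)\Rightarrow(3)\Rightarrow(1)$, and all three conditions are equivalent if $\cS$ is an operad in groupoids.
\end{thm}
\begin{proof}
By the above we may disregard $\GCat_\Top$. The implication $(2)\Rightarrow(3)$ is clear. Write $\cP=\cS^{EG}$.

\smallskip
$(1)\Rightarrow(2)$. As $G$ is finite, $(\blank)^{EG}$ and fixed points preserve filtered colimits, so $\kappa_X$ is a $G$-weak equivalence for all $G$-sets $X$. If $\cS$ is an operad in groupoids, then $\kappa_X$ is a map of groupoids and hence a $G$-equivalence. Propositions~\ref{prop:resolution} and~\ref{prop:reduction} then prove (2) for $\GCat$.

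Now let $\cS$ be arbitrary and $\mathscr C=\GCat_\SSet$. By Remark~\ref{rk:internal} it suffices to construct a saturated resolution. The map $\kappa_X$ is also an `h'fp weak equivalence by Lemmas~\ref{lem:kappa} and~\ref{lem:basic}(2), so $\cP\fr X$ is saturated by Lemma~\ref{lem:basic}(4). For $G$-sets $X_0,X_1,\dots$ put
\[
L(X_\bullet)=\cP\Big\langle\coprod_{k\ge0}X_k\times[k]\Big\rangle.
\]
The projection $\coprod_kX_k\times[k]\to\coprod_kX_k$ has an adjoint in the $2$-category of $G$-categories. As $\cP\fr\blank$, $(\blank)^{EG}$, and $(\blank)^H$ are $2$-functors, $L(X_\bullet)\to\cP\fr{\coprod_kX_k}$ is a weak equivalence of both kinds. Thus $L(X_\bullet)$ is saturated, too.

The functor $L$ is left adjoint to the functor $U$ that sends a $\cP$-algebra $D$ in $\GCat$ to the sequence of $G$-sets $(\mathrm N_kD)_{k\ge0}$ making up its nerve. Let $K=LU$ be the associated comonad. The bar resolution $K^{\bullet+1}D\to D$ acquires an extra degeneracy after applying $U$. Hence for all $k$ and $H$, the map $\mathrm N_k(K^{\bullet+1}D)^H\to\mathrm N_kD^H$ is a weak equivalence onto a discrete simplicial set.

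For a simplicial algebra $D_\bullet$ we now set $(RD)_q=K^{q+1}D_q$. Since diagonals preserve levelwise weak equivalences, $RD\to D$ is a $G$-weak equivalence. For the same reason $RD$ is saturated, as it is so in each simplicial degree.

\smallskip
$(3)\Rightarrow(1)$. Let $\mathscr C$ be $\GCat$ or $\GCat_\SSet$. For $A\in\GCat$ and $C\in\mathscr C$ put $h_A(C)=\pi_0\Fun(A,C)^G$.

\begin{claim*}
Let $\cU$ be a theory and let $W$ be either class of weak equivalences on $\mathscr A=\Alg_\cU(\mathscr C)$. If $h_A$ inverts $W$, then it is corepresented on $\mathscr A[W^{-1}]$ by $\cU\fr A$, with universal element the class of $A\to\cU\fr A$.
\end{claim*}

Indeed, $h_A$ is the quotient of $\Hom_{\mathscr A}(\cU\fr A,\blank)$ obtained by identifying the two ends of every map out of $\cU\fr{A\times J}$. Here $J$ is the category $[1]$ or, in the simplicial case, also the levelwise discrete simplicial category $\Delta^1$. The projection $\cU\fr{A\times J}\to\cU\fr A$ has an equivariant inverse up to natural transformation or simplicial homotopy, respectively, so it lies in $W$. Consequently, the two end inclusions agree in $\mathscr A[W^{-1}]$. By the Yoneda lemma in $\mathscr A$, for every set-valued functor $h$ on $\mathscr A[W^{-1}]$ the transformations $h_A\Rightarrow h$ are therefore in natural bijection with $h(\cU\fr A)$. This proves the claim.

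Now let $X$ be a finite $G$-set. Then $h_X$ is a finite product of functors $\pi_0(\blank)^H$, so it inverts $G$-weak equivalences, and $h_{X\times EG}=h_X\circ(\blank)^{EG}$ inverts `h'fp weak equivalences. By the claim, these functors are corepresented by $\cP\fr X$ and $\cS\fr{X\times EG}$, respectively.

If (3) holds, then $\cS\fr{X\times EG}^{EG}$ also corepresents $h_X$. Its universal element is the class of the map $X\to\cS\fr{X\times EG}^{EG}$ adjoint to the inclusion of the generators. The induced algebra map $u$ in
\[
\cP\fr X\xrightarrow{\ u\ }\cS\fr{X\times EG}^{EG}\longrightarrow\cS\fr X^{EG}
\]
is thus invertible in the homotopy category. As the fixed point functors descend to functors into the homotopy category of spaces, $u$ is a $G$-weak equivalence. The second map is a $G$-equivalence by Lemma~\ref{lem:basic}(2), because $\cS\fr\blank$ preserves underlying equivalences. The composite is $\kappa_X$, as one checks on generators.
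\end{proof}

Together with Lemma~\ref{lem:kappa}(2), this shows that no grading is needed in the internal setting:

\begin{cor}
For every clone $\cT$ in $\GCat$, the functor $(\blank)^{EG}$ is a homotopy equivalence from $\cT$-algebras to $\cT^{EG}$-algebras in $\GCat_\SSet$, and likewise in $\GCat_\Top$.\qed
\end{cor}

\subsection{A counterexample}
\begin{thm}\label{thm:counter}
If $G\ne1$, there is an operad $\cO$ in finite groupoids with trivial $G$-action for which $\kappa_*\colon\cO^{EG}\fr*\to\cO\fr*^{EG}$ is not a $G$-weak equivalence. Hence \eqref{eq:GMS} does not induce an equivalence of homotopy categories, nor do its simplicial and topological analogues.
\end{thm}
\begin{proof}
Pick $h\in G$ of prime order $p$, and let $H$ be the subgroup it generates. Let $K\subset\Sigma_p$ be generated by a $p$-cycle, which we let act on $A=\Z/p^3$ via multiplication by $1+p^2$. Set
\[
\cO(1)=*,\qquad\cO(p)=BA\times_K\Sigma_p,\qquad\cO(n)=*\text{ for }n>p,
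\]
and $\cO(n)=\varnothing$ otherwise. Any composite involving two non-unary operations has arity greater than $p$, so there is a unique operad structure on this collection.

The quotient of $BA$ by $K$ in $\mathbf{Cat}$ is $B(A/p^2A)$. The arity $p$ summand of $\kappa_*$ is therefore the map
\[
(BA)^{EG}/K\to B(\Z/p^2)^{EG}.
\]
We show that it is not surjective on $\pi_0$ of $H$-fixed points.

For an $H$-fixed object $\psi$ of the target, the element $\psi(1\to h)\in\Z/p^2$ only depends on the component of $\psi$ in the $H$-fixed category. It can be non-zero: choose an injective homomorphism $\chi\colon H\to\Z/p^2$ and a left $H$-equivariant retraction $r\colon G\to H$, and put $\psi(g\to g')=\chi r(g')-\chi r(g)$.

On the other hand, an $H$-fixed object of the source is the orbit of a functor $\phi\colon EG\to BA$ satisfying $\phi(hg\to hg')=\lambda\,\phi(g\to g')$ for some $\lambda=1+sp^2$ with $s\in\Z$. Then in $\Z/p^3$ we have
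\[
0=\phi(1\to h^p)=\sum_{j=0}^{p-1}\lambda^j\,\phi(1\to h)=p\Big(1+sp\binom p2\Big)\phi(1\to h).
\]
The factor in parentheses is a unit, so $\phi(1\to h)\in p^2A$, and its image in $\Z/p^2$ vanishes. The final statement follows from Theorem~\ref{thm:criterion}.
\end{proof}

\section{Fixed points vs.~homotopy fixed points}\label{sec:fine}
Let $G$ be any discrete group again. We call an operad $\cO$ \emph{na\"ive} if the stabilizer in $G\times\Sigma_n$ of every object of $\cO(n)$ is contained in $G$. Such an operad is $\Sigma$-free. Every $\Sigma$-free operad with trivial $G$-action is na\"ive, in particular the Barratt--Eccles operad, whose algebras are the na\"ive permutative $G$-categories. Fix a na\"ive operad $\cO$ and put $\cP=\cO^{EG}$.

\begin{defi}
A map of $\cO$-algebras is a \emph{fine weak equivalence} if it is both a $G$-weak equivalence and an `h'fp weak equivalence.

We write $\mathscr M$ for the category of triples $(X,Y,f)$ consisting of an $\cO$-algebra $X$, a $\cP$-algebra $Y$, and an $\cO$-algebra map $f\colon X\to i^*Y$ that is a non-equivariant weak homotopy equivalence. Its morphisms are the commutative squares. Such a square is a weak equivalence if both of its components are $G$-weak equivalences.
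\end{defi}

For the Barratt--Eccles operad, the following is Theorem~\ref{C}.

\begin{thm}\label{thm:fine}
The functor $\Phi\colon\Alg_\cO(\GCat)_{\textup{fine}}\to\mathscr M$, $C\mapsto(C,C^{EG},\eta)$, is a homotopy equivalence.
\end{thm}

The proof relies on a way to prescribe the strict fixed points of an algebra without changing its homotopy fixed points.

\begin{constr}
Let $j\colon X\to Z$ be a map of $\cO$-algebras. Together with the projection $G\times\Ob Z\to\Ob Z$, it induces an algebra map
\[
e\colon\cO\big\langle\Ob X\amalg(G\times\Ob Z)\big\rangle\to Z.
\]
Let $\Lambda(j)$ have the same objects as the source of $e$, with $\Hom(a,b)=\Hom_Z(ea,eb)$. This is an $\cO$-algebra, with operations computed in the free algebra on objects and in $Z$ on morphisms. It is functorial in $j$ and comes with a natural algebra map $e\colon\Lambda(j)\to Z$.
\end{constr}

\begin{lemma}\label{lem:Lambda}
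\begin{enumerate}
\item The map $e\colon\Lambda(j)\to Z$ is an underlying equivalence, and $e\colon\Lambda(\id_X)\to X$ is a $G$-equivalence.
\item If $j$ is fully faithful and a non-equivariant weak equivalence, then the natural map $\Lambda(\id_X)\to\Lambda(j)$ is a $G$-weak equivalence. If $j$ is an underlying equivalence, this map is a $G$-equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $e$ is fully faithful and surjective on objects. For $j=\id_X$ it is also surjective on $H$-fixed objects for all $H$. This proves (1).

On underlying categories, the map in (2) agrees with $j$ up to equivalence, so it is fully faithful. It then suffices to show that it is bijective on $H$-fixed objects for $H\ne1$. Let $[o;v_1,\dots,v_n]$ be such an object. For each $h\in H$ there is a $\sigma\in\Sigma_n$ such that $(h,\sigma)$ fixes $(o;v_1,\dots,v_n)$, and $\sigma=1$ as $\cO$ is na\"ive. Thus all $v_k$ are $H$-fixed, so they lie in $\Ob X$. The $H$-fixed objects on both sides are therefore exactly those of $\cO\fr{\Ob X}$.
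\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Clearly $\Phi$ is homotopical. We construct a homotopy inverse $\Psi$.

Given $(X,Y,f)$, put $X'=R_\cO X$ and $Y'=R_\cP Y$ as in Construction~\ref{constr:R}. By naturality of telescopes, $f$ induces an $\cO$-algebra map $f'\colon X'\to i^*Y'$, and $\pi$ gives a natural weak equivalence $(X',Y',f')\to(X,Y,f)$. By Proposition~\ref{prop:resolution}, $Y'$ is saturated.

Let $Z$ be the mapping cylinder of $f'$. It has objects $\Ob X'\amalg\Ob Y'$ and contains $X'$ and $Y'$ as full subcategories. For $x\in X'$ and $y\in Y'$ we have $\Hom(x,y)=\Hom_{Y'}(f'x,y)$ and $\Hom(y,x)=\varnothing$. Write $j\colon X'\to Z$ for the inclusion and $r\colon Z\to Y'$ for the evident retraction, so that $rj=f'$.

We let an operation of $\cO$ act on $Z$ as in $X'$ if all of its inputs lie in $X'$; this includes the nullary operations. Otherwise we apply $r$ to the inputs and act as in $Y'$. The same rule applies to morphisms. A morphism with target in $Y'$ is determined by its endpoints and its image under $r$, so the algebra axioms follow from those in $X'$ and $Y'$. Both $j$ and $r$ are algebra maps. As $r$ is equivariantly left adjoint to the inclusion of $Y'$, it is a fine weak equivalence. In particular, $j$ is a fully faithful non-equivariant weak equivalence.

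Now set $\Psi(X,Y,f)=\Lambda(j)$ and $X''=\Lambda(\id_{X'})$. By Lemma~\ref{lem:Lambda} we have natural maps
\begin{equation}\label{eq:ab}
X'\xleftarrow{\ e\ }X''\xrightarrow{\ a\ }\Lambda(j)\xrightarrow{\ b=re\ }i^*Y'
\end{equation}
with $ba=f'e$, where the first two are $G$-weak equivalences and $b$ is an `h'fp weak equivalence. As $Y'$ is saturated, it follows that $\Psi$ sends weak equivalences to fine weak equivalences.

For the composite $\Phi\Psi$, we have natural weak equivalences
\[
\Phi\Lambda(j)\xleftarrow{(a,\id)}\big(X'',\Lambda(j)^{EG},\eta a\big)\xrightarrow{(\id,b^{EG})}\big(X'',(i^*Y')^{EG},\eta f'e\big).
\]
Lemma~\ref{lem:twist}, including its final sentence, connects the right hand triple to $(X'',Y',f'e)$ by natural weak equivalences. The latter maps by weak equivalences to $(X',Y',f')$ and then to $(X,Y,f)$.

For the composite $\Psi\Phi$, let $(X,Y,f)=(C,C^{EG},\eta)$. The maps $\pi\colon X'\to C$ and $\pi r\colon Z\to C^{EG}$ define a map of arrows $j\to\eta$. We obtain a natural zig-zag
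\[
\Psi\Phi C=\Lambda(j)\longrightarrow\Lambda(\eta)\longleftarrow\Lambda(\id_C)\longrightarrow C.
\]
The last two maps are $G$-equivalences by Lemma~\ref{lem:Lambda}, and hence fine weak equivalences. By the same lemma, the first map agrees with $\pi\colon X'\to C$ up to $G$-weak equivalences, and with $\pi r$ up to underlying equivalences. Now $\pi\colon Y'\to C^{EG}$ is a $G$-weak equivalence between saturated algebras, so $\pi r$ is an `h'fp weak equivalence. Thus the first map is a fine weak equivalence as well.
\end{proof}

\begin{rk}
If we further invert all maps of $\mathscr M$ whose second component is a $G$-weak equivalence, then $(X,Y,f)\mapsto Y$ becomes a homotopy equivalence with inverse $Y\mapsto(i^*Y,Y,\id)$. So for na\"ive operads, \eqref{eq:GMS} is a further localization of $\Phi$.
\end{rk}

\section{Topological groups}\label{sec:top}
We work with compactly generated weak Hausdorff spaces. Let $G$ be any topological group, and let $\GCat_\Top$ be the Cartesian closed category of categories internal to spaces with a continuous $G$-action. As in \cite{GMM}, $EG$ has object space $G$ and morphism space $G\times G$.

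A map $f$ is a \emph{$G$-weak equivalence} if $\Sing(f^H)$ is a weak equivalence of simplicial categories for every closed subgroup $H$. As before, it is an `h'fp weak equivalence if $f^{EG}$ is a $G$-weak equivalence. An operad $\cO$ in $\GCat_\Top$ is \emph{$\Sigma$-free} if each $\Ob\cO(n)\to\Ob\cO(n)/\Sigma_n$ is a principal $\Sigma_n$-bundle. For Hausdorff spaces this just says that the action is free.

\begin{thm}\label{thm:top}
For every $\Sigma$-free operad $\cO$ in $\GCat_\Top$,
\[
(\blank)^{EG}\colon\Alg_\cO(\GCat_\Top)_{\hfp}\to\Alg_{\cO^{EG}}(\GCat_\Top)_{\Gwe}
\]
is a homotopy equivalence.
\end{thm}
\begin{proof}
By Remark~\ref{rk:internal} it suffices to construct a saturated resolution.

We first identify the free algebras. Let $X$ be a $G$-space, viewed as a category with only identity morphisms, and put $A=\cO(n)\times X^{\times n}$. The source and target maps of $A$ are $\Sigma_n$-equivariant, so each of them exhibits $\Mor A\to\Mor A/\Sigma_n$ as a pullback of the principal bundle $\Ob A\to\Ob A/\Sigma_n$. Hence the orbit spaces form the quotient category $A/\Sigma_n$, and its morphisms lift uniquely and continuously given a lift of the source. Evaluation at $1\in G$ therefore induces an isomorphism
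\[
A^{EG}\cong(A/\Sigma_n)^{EG}\times_{A/\Sigma_n}A,
\]
whence $A^{EG}/\Sigma_n\cong(A/\Sigma_n)^{EG}$. Moreover, $X^{EG}=X$, and $(\blank)^{EG}$ preserves coproducts because any two objects of $EG$ are isomorphic. We conclude that $\cO^{EG}\fr X\cong\cO\fr X^{EG}$. By Lemma~\ref{lem:basic}(3), the map $\eta$ for this free algebra is an equivalence in the $2$-category of topological $G$-categories.

Now let $D$ be an $\cO^{EG}$-algebra, and let $\epsilon\colon F=\cO^{EG}\fr{\Ob D}\to D$ be the canonical map. We define $RD=\Tel(\epsilon)$ to have object space $\Ob F\times\N$ and morphism space
\[
\coprod_m\Mor F\ \amalg\ \coprod_{m<n}\Ob F\times_{\Ob D}\Mor D\times_{\Ob D}\Ob F.
\]
The formulas of Proposition~\ref{prop:tel-alg}, with all multiplicities equal to $1$, are continuous on each summand. They make $\pi\colon RD\to D$ into a natural map of $\cO^{EG}$-algebras. The description of functors and transformations in the proof of Lemma~\ref{lem:tel-sat} applies to continuous families of these, so again $\Tel(\epsilon)^{EG}\cong\Tel(\epsilon^{EG})$.

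Fix $k\ge0$ and a closed subgroup $H$, and consider the $2$-functor $Q=\Sing_k\big((\blank)^H\big)$ to ordinary categories. It preserves limits and coproducts, and so it commutes with telescopes. Since $\epsilon$ has a continuous equivariant section on objects, $Q\epsilon$ is surjective on objects. Thus $Q\pi$ is a weak homotopy equivalence by Lemma~\ref{lem:tel-we}.

Next, $Q(\eta_{RD})$ is fully faithful, because a transformation between constant functors out of $EG$ is constant. Every object of its target $\Tel(Q(\epsilon^{EG}))$ lies in a copy of $Q(F^{EG})$, and $Q(\eta_F)$ is an equivalence by the first part of the proof. So $Q(\eta_{RD})$ is an equivalence of categories. Letting $k$ vary and passing to diagonals, we see that $\pi$ and $\eta_{RD}$ are $G$-weak equivalences.
\end{proof}

\begin{ex}
Let $G$ be a compact Lie group, and let $\mathcal L$ be the linear isometries operad with trivial $G$-action. Take $\cO(n)=E\mathcal L(n)$, the indiscrete category on the space $\mathcal L(n)$. Then $\cO(n)^{EG}$ is the indiscrete category on the space of continuous maps $G\to\mathcal L(n)$, and $\Sigma_n$ acts freely on it.

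Its fixed points for the graph of a continuous homomorphism $\phi\colon H\to\Sigma_n$, with $H\subset G$ closed, form the indiscrete category on the $H$-maps $G\to\phi^*\mathcal L(n)$. Such maps exist, since $G$ is a free $H$-CW-complex and $\mathcal L(n)$ is contractible. These fixed points are therefore weakly contractible, and $\cO^{EG}$ is a genuine $G$-$E_\infty$-operad. By Theorem~\ref{thm:top}, each of its algebras is $G$-weakly equivalent to $C^{EG}$ for a na\"ive $E_\infty$-algebra $C$.
\end{ex}

\end{document}
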